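\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{parskip}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rmk}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Zp}{\mathbb{Z}/p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\oc}{\mathit{oc}}
\newcommand{\toc}{\widetilde{\mathit{oc}}}

\begin{document}
\title{A short proof of the categorical formula\\ for quantum Steenrod operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a closed monotone symplectic manifold and $\kk$ a field of odd characteristic $p$. Z.~Chen proved that the $\Zp$-equivariant open-closed map carries the equivariant cap product on the Hochschild homology of the Fukaya category to the quantum Steenrod operations. We give a shorter proof. The disk and the sphere receive independent equivariant parameters, so that no diagonal has to be decomposed. What remains is one cobordism, whose Floer data are given by a formula, and the comparison theorem for free resolutions. The proof also covers $p=2$.
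\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $(X,\omega)$ be a closed monotone symplectic manifold of dimension $2n$, and let $\kk$ be a field of characteristic $p>0$. A class $b\in QH^*(X,\kk)$ determines a $p$-th power operation in two ways.
\begin{enumerate}[label=\arabic*)]
\item One can count spheres which meet $b$ at the $p$-th roots of unity, equivariantly with respect to rotation. This gives the quantum Steenrod operation $Q\Sigma_b$ of Fukaya \cite{Fuk}, Wilkins \cite{Wil} and Seidel--Wilkins \cite{SW}.
\item One can pass to the Hochschild class $CO(b)$ and let $p$ copies of it act on the $\Zp$-equivariant Hochschild homology of the Fukaya category. This is the equivariant cap product.
\end{enumerate}
The main theorem of Chen's paper \cite{Che1} says that the open-closed map matches the two. Together with \cite{Che2}, it allows $Q\Sigma_b$ to be studied by homological algebra; see \cite{Che3} and \cite{Rez} for later work in this direction. Our aim is to give this theorem a proof that is close in length to that of its non-equivariant counterpart.

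\subsection{Quantum Steenrod operations and the cap product}
For $\lambda\in\kk$, let $\F=\mathrm{Fuk}(X,\kk)_\lambda$ be the monotone Fukaya category with disk potential $\lambda$. Write $H^*(B\Zp,\kk)=\kk[[t,\theta]]$, where $|t|=2$ and $|\theta|=1$, with $\theta^2=0$ for odd $p$ and $\theta^2=t$ for $p=2$. The maps in the following statement are defined in sections 2.2, 3.2 and 4.1.

\begin{thm}\label{main}
For every prime $p$, every $\lambda\in\kk$ and every $b\in QH^*(X,\kk)$, the following square commutes:
\begin{equation}
\begin{tikzcd}[row sep=1.1cm, column sep=2.2cm]
HH^{\Zp}_*(\F)\arrow[r,"OC^{\Zp}"]\arrow[d,"CO(b)\cap^{\Zp}-"'] & QH^{*+n}(X,\kk)[[t,\theta]]\arrow[d,"Q\Sigma_b"]\\
HH^{\Zp}_{*+p|b|}(\F)\arrow[r,"OC^{\Zp}"] & QH^{*+p|b|+n}(X,\kk)[[t,\theta]].
\end{tikzcd}
\end{equation}
\end{thm}

For odd $p$ this is \cite[Theorem 1.2]{Che1}. Since $\kk$ is a field, it is equivalent to commutativity up to chain homotopy. The case $p=2$ is set aside in \cite[Remark 4.10]{Che1}.

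\subsection{Relation to earlier work}
The non-equivariant statement is that $OC$ is a map of $QH^*(X)$-modules \cite{RS}, \cite{Gan}, \cite{Sh}. It is proved by sliding a marked point along a radius of the disk. Chen slides $p$ points along $p$ radii. When they reach the center a sphere splits off, and he separates it from the disk by a gradient segment, as in \cite{PSS}. We use these same domains.

In Chen's proof the Floer data depend on one point of $S^\infty$. The disk and the sphere therefore remain coupled after they have been separated, and their count is not yet a composition of operations. To uncouple them, he introduces moduli spaces over singular chains in $S^\infty\times S^\infty$. He then constructs by recursion a chain-level refinement of the decomposition of the diagonal in \cite[Lemma 2.1]{SW}; see \cite[Lemma 4.9 and Appendix B]{Che1}. The resulting homotopy has an error term, which is shown to be nullhomotopic when $p>2$.

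We make two changes.
\begin{enumerate}[label=\arabic*)]
\item \emph{The sphere has its own parameter, which is forgotten as the points move outward.} One end of the cobordism is then exactly a composition. At the other end, only the $0$-cells of the new parameter contribute. To interpret the outcome, we absorb the parameter of the disk into the Hochschild complex, which makes the open-closed map strictly equivariant (Lemma \ref{strict}). This removes the moduli spaces over singular chains, the recursion and the error term.
\item \emph{The Floer data of the cobordism are given by a formula.} They are the data of the open-closed map with one compactly supported modification \eqref{patch}, which does not depend on the boundary punctures or the Lagrangians. This replaces the inductive choice of consistent equivariant data on a new family of compactified moduli spaces \cite[Proposition 4.7]{Che1}.
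\end{enumerate}
Absorbing a parameter into a complex is a familiar device. In Floer theory it appears, for instance, in the freed Floer complex of Hendricks--Lipshitz--Sarkar \cite{HLS}. From \cite{Che1} we take definitions and the domains just described, but no results. Besides standard transversality, compactness and gluing, we quote two facts that are also quoted there: the $p$-th tensor power is well defined on cohomology \cite{SW}, and the two usual models of the non-equivariant closed-open map agree \cite{Gan}.

\subsection*{Organization}
Section 2 contains the algebra. Section 3 fixes Floer-theoretic conventions and recalls $Q\Sigma_b$. Section 4 recalls the open-closed and closed-open maps and proves Theorem \ref{main}. A reader who knows the definitions needs only sections 2.1, 4.2 and 4.3.

\section{Equivariant Hochschild homology}
Complexes are cohomological, $\mathbb{Z}/2$-graded and $\kk$-linear. Tensor products of maps obey the Koszul rule. Let $G=\Zp$, with generator $\tau$, and put $s=\tau-1$. In characteristic $p$ we have
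\begin{equation}\label{sid}
s^{p-1}=1+\tau+\cdots+\tau^{p-1},\qquad s^{p-2}=\sum_{j=0}^{p-2}(1+\tau+\cdots+\tau^j).
\end{equation}

\subsection{Complexes with a $\Zp$-action}
For a $G$-complex $A$, let $H_G(A)$ be the cohomology of $A[[t,\theta]]=A[[t]]\oplus A[[t]]\theta$ with the $t$-linear differential
\begin{equation}
d_{eq}(a)=da+(-1)^{|a|}sa\,\theta,\qquad d_{eq}(a\theta)=da\,\theta+(-1)^{|a|}s^{p-1}a\,t .
\end{equation}
An equivariant chain map $\psi$ acts on coefficients and induces a map $\psi_*$ on $H_G$. Throughout, $M$ denotes a complex with trivial action, so that $H_G(M)=H(M)[[t,\theta]]$.

Let $\epsilon:E\to\kk$ be the periodic free resolution of the trivial module. It has one $\kk[G]$-generator $\Delta_i$ in each degree $-i\leq 0$, and
\begin{equation}\label{cells}
d\Delta_{2k+1}=s\Delta_{2k},\qquad d\Delta_{2k}=s^{p-1}\Delta_{2k-1},\qquad \epsilon(\Delta_0)=1,
\end{equation}
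where $\Delta_{-1}=0$. Let $E\otimes_GA$ be the quotient of $E\otimes A$ by the relations $\tau e\otimes a=e\otimes\tau a$. Define a $t$-linear map $c:A[[t,\theta]]\to(E\otimes_GA)[[t,\theta]]$ by
\begin{equation}\label{c}
\begin{aligned}
c(a)&=\sum_{k\geq0}\big(\Delta_{2k}\otimes a+(-1)^{|a|}\Delta_{2k+1}\otimes a\,\theta\big)t^k,\\
c(a\theta)&=\sum_{k\geq0}\big(\Delta_{2k}\otimes a\,\theta+(-1)^{|a|}\Delta_{2k+1}\otimes s^{p-2}a\,t\big)t^k.
\end{aligned}
\end{equation}
From \eqref{cells} one reads off $dc(a)-c(da)=(-1)^{|a|}c(sa\,\theta)$ and $dc(a\theta)-c(da\,\theta)=(-1)^{|a|}c(s^{p-1}a)t$. Thus $c$ is a chain map.

\begin{mydef}
For a chain map $\phi:E\otimes_GA\to M$, let $\phi^\sharp:H_G(A)\to H_G(M)$ be the map induced by $\phi\circ c$.
\end{mydef}

Both $Q\Sigma_b$ and $OC^{\Zp}$ are maps of this form. Three properties are immediate from \eqref{c}.
\begin{enumerate}[label=P\arabic*)]
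\item $\phi^\sharp$ depends only on the chain homotopy class of $\phi$.
\item $(\phi\circ(1\otimes\psi))^\sharp=\phi^\sharp\circ\psi_*$ for every equivariant chain map $\psi:A'\to A$.
\item $(\epsilon\otimes\psi)^\sharp=\psi_*$ for every equivariant chain map $\psi:A\to M$.
\end{enumerate}

Let $\tilde A=E\otimes A$, with the action $\tau(e\otimes a)=\tau^{-1}e\otimes\tau a$. The map $\pi=\epsilon\otimes1:\tilde A\to A$ is equivariant. A chain map $\phi:E\otimes_GA\to M$ is the same thing as an equivariant chain map $\tilde\phi:\tilde A\to M$.

\begin{lemma}\label{strict}
The map $\pi_*:H_G(\tilde A)\to H_G(A)$ is an isomorphism, and $\phi^\sharp\circ\pi_*=\tilde\phi_*$.
\end{lemma}
\begin{proof}
The map $\pi$ is onto, and its kernel $B=(\ker\epsilon)\otimes A$ is acyclic. So is $B[[t,\theta]]$, because a primitive of a cocycle can be found one coefficient at a time, in the order $1,\theta,t,t\theta,\dots$. This proves the first claim.

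Give $E\otimes E$ the diagonal action, so that $E\otimes_G\tilde A=(E\otimes E)\otimes_GA$. Both $1\otimes\epsilon$ and $\epsilon\otimes1$ are maps of free resolutions $E\otimes E\to E$ that lift the identity of $\kk$. They are therefore equivariantly homotopic \cite[Section I.7]{Bro}. Tensoring with $A$ and composing with $\phi$, we find that $\phi\circ(1\otimes\pi)$ is homotopic to $\epsilon\otimes\tilde\phi$. Now apply P1)--P3).
\end{proof}

\subsection{The $\Zp$-equivariant cap product}
We recall the definitions of \cite[Sections 2.4 and 2.5]{Che1}. Let $\mathcal A$ be an $A_\infty$-category with diagonal bimodule $\mathcal A_\Delta$. Its $p$-fold Hochschild complex is
\begin{equation}
{}_pCC_*(\mathcal A)=CC_*(\mathcal A,\mathcal A_\Delta\otimes_{\mathcal A}\cdots\otimes_{\mathcal A}\mathcal A_\Delta)\qquad(p\text{ factors}).
\end{equation}
It is spanned by cyclically composable words
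\begin{equation}\label{word}
x=\mathbf x^1\otimes x^1_1\otimes\cdots\otimes x^1_{k_1}\otimes\cdots\otimes\mathbf x^p\otimes x^p_1\otimes\cdots\otimes x^p_{k_p}
\end{equation}
with $p$ distinguished letters $\mathbf x^j$. The other letters carry their reduced degrees. The differential applies an $A_\infty$-operation to a cyclic subword containing at most one distinguished letter. The generator $\tau$ moves the last of the $p$ blocks to the front.

A closed bimodule endomorphism $\beta$ of $\mathcal A_\Delta$ gives an equivariant chain endomorphism $\Pi_\beta$ of ${}_pCC_*(\mathcal A)$, induced by $\beta\otimes\cdots\otimes\beta$. It sums over all choices of $p$ disjoint cyclic subwords, one around each distinguished letter, and applies $\beta$ to each of them. For a cocycle $\beta$ in any complex $V$, the class of $\beta^{\otimes p}$ in $H_G(V^{\otimes p})$ depends only on $[\beta]$ \cite[Lemma 2.5]{SW}. Hence so does $(\Pi_\beta)_*$.

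Let $\Psi$ be the usual chain map from Hochschild cochains to endomorphisms of $\mathcal A_\Delta$, given by $\Psi(\varphi)(\dots,\mathbf x,\dots)=\sum\pm\mu(\dots,\mathbf x,\dots,\varphi(\dots),\dots)$; see \cite[Section 2]{Gan}.

\begin{mydef}
Set $HH^{\Zp}_*(\mathcal A)=H_G({}_pCC_*(\mathcal A))$. For $\varphi\in HH^*(\mathcal A)$, the \emph{equivariant cap product} $\varphi\cap^{\Zp}-$ is $(\Pi_\beta)_*$, where $\beta$ is any cocycle representing $\Psi(\varphi)$.
\end{mydef}

\section{The monotone Fukaya category}
\subsection{Conventions}
We work in the setting of \cite[Section 2]{Sh} and \cite[Sections 3.1 and 3.2]{Che1}. The objects of $\F$ are oriented spin monotone Lagrangians with rank one local systems and disk potential $\lambda$, subject to the topological hypotheses made there. The operations count solutions of
\begin{equation}\label{floer}
(du-Y_K)^{0,1}_J=0.
\end{equation}
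Here $K$ is a one-form on the domain with values in $C^\infty(X)$, $Y_K$ is the associated form with values in Hamiltonian vector fields, and $J$ is a domain-dependent compatible almost complex structure. The regular consistent Floer data that define $\F$ are arbitrary and remain fixed.

A cocycle in ${}_pCC_*(\F)[[t,\theta]]$ involves only countably many objects, and the maps in Theorem \ref{main} are compatible with inclusions of full subcategories. \emph{We may therefore assume that $\F$ has countably many objects.}

Fix a Morse--Smale pair $(f,g)$ on $X$, and let $\Phi_T$ be the flow of $\nabla f$. From now on $M=CM^*(f)$ is the Morse complex, so $H(M)=QH^*(X,\kk)$. An input $y\in\mathrm{crit}(f)$ constrains a marked point to $W^u(y)$, which has codimension $|y|$. An output $y$ constrains it to $W^s(y)$, which has dimension $|y|$. Fix also a generic compatible almost complex structure $J_0$. Generic means that simple chains of $J_0$-holomorphic spheres, possibly interrupted by a gradient segment, are regular, with endpoints transverse to the stable and unstable manifolds. All our data will have $J=J_0$ at the interior marked points.

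We use the following standard analytic facts; see \cite[Sections 8 and 9]{Sei}, \cite[Chapters 3, 6, 8 and 10]{MS} and \cite[Section 2]{Sh}.
\begin{enumerate}[label=F\arabic*)]
\item \emph{Transversality.} Suppose that $K$ can be varied freely on a nonempty open subset of each domain in a family. Then for generic $K$ the parametrized moduli space is regular, and evaluation at finitely many distinct interior points is transverse to any given countable collection of smooth maps.
\item \emph{Compactness.} If the curvature of $K$ has uniformly bounded integral, then monotonicity bounds the energy in terms of the index and the asymptotics, and Gromov compactness applies. For generic data no bubbles occur in moduli spaces of dimension at most $1$. Indeed, in a limit one discards all bubbles except the chains of $J_0$-spheres needed for the incidence conditions. One makes those chains simple by passing to underlying simple spheres and cutting out loops. If there was any bubble, the expected dimension drops by at least $2$, and regularity excludes the result.
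\item \emph{Gluing.} Consider a regular rigid configuration that is broken along chords or gradient trajectories, or has an interior node. In a collar of the corresponding degeneration, it is the limit of exactly one arc of solutions.
\end{enumerate}

Counts are weighted by holonomy and signed as in \cite[Sections 11 and 12]{Sei}. A moduli space is oriented by its parameters, the Morse constraints and the determinant line of the linearized operator, and every reordering contributes its Koszul sign. Each non-distinguished boundary input is paired with the coordinate of its puncture, which accounts for its reduced degree. We write $C={}_pCC_*(\F)\otimes\kk[-n]$; the shift makes the open-closed map even.

\subsection{Quantum Steenrod operations}
Put $\zeta=e^{2\pi i/p}$, and let $\tau$ act on $S^\infty\subset\mathbb C^\infty$ by multiplication by $\zeta$. Among the points $(w_0,\dots,w_k,0,0,\dots)$ with $w_k\neq0$, let $\Delta_{2k}$ consist of those with $\arg w_k=0$, and $\Delta_{2k+1}$ of those with $0<\arg w_k<2\pi/p$. The translates of these sets are the open cells of a decomposition of $S^\infty$, and $G$ permutes them freely. With the orientations of \cite[Section 2a]{SW}, the cellular chain complex is $E$.

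Let $\sigma(z)=\zeta z$, acting on $\mathbb CP^1$ and on the unit disk. Choose generic Hamiltonian-valued one-forms $\nu_v$ on $\mathbb CP^1$, depending on $v\in S^\infty$ and supported in $\{\frac13\leq|z|\leq\frac23\}$, such that
\begin{equation}\label{nu}
\nu_{\tau v}=\sigma^*\nu_v .
\end{equation}
Given a cell $e$ and critical points $y',y_1,\dots,y_p,y$, consider the pairs $(v,u)$ in which $v\in e$, the map $u:\mathbb CP^1\to X$ solves \eqref{floer} for $(\nu_v,J_0)$, and
\begin{equation}\label{sphere}
u(\infty)\in W^u(y'),\qquad u(\zeta^j)\in W^u(y_j)\quad(1\leq j\leq p),\qquad u(0)\in W^s(y).
\end{equation}
Represent $b$ by a Morse cocycle, denoted by the same letter. Count the rigid pairs, and insert $b$ multilinearly for each of $y_1,\dots,y_p$. By \eqref{nu} and the cyclic invariance of $b^{\otimes p}$, the result is a chain map
\begin{equation}
\Sigma_b:E\otimes_GM\to M .
\end{equation}

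\begin{mydef}
The \emph{quantum Steenrod operation} is $Q\Sigma_b=\Sigma_b^\sharp$.
\end{mydef}

Since $s=0$ on $M$, formula \eqref{c} makes this the $(t,\theta)$-linear operation of \cite[Section 4a]{SW} and \cite[Section 3.3]{Che1}.

\begin{rmk}
Inverting the generator of $G$ changes the signs of $t$ and $\theta$, so Theorem \ref{main} requires matching conventions on the sphere and the disk. Here the generator rotates counterclockwise about the output on both. Accordingly the input $y'$ sits at $\infty$, as it does in the degeneration of \cite[Section 4.4]{Che1}. The coordinate change $z\mapsto1/z$, which inverts the rotation, gives the picture with the input at $0$.
\end{rmk}

\section{The $\Zp$-equivariant open-closed map}
\subsection{The open-closed map}
Let $\mathcal R_{k_1,\dots,k_p}$ be the space of unit disks $S$ with distinguished boundary punctures at $\zeta,\dots,\zeta^p$ and with $k_j$ further punctures between $\zeta^j$ and $\zeta^{j+1}$. For each Lagrangian labeling, choose Floer data $D_{w,S}$ depending on $w\in S^\infty$. They consist of strip-like ends and a pair $(K,J)$ that equals $(0,J_0)$ near the center. We require that
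\begin{equation}\label{D}
D_{\tau w,S}=\sigma^*D_{w,\sigma S}.
\end{equation}
We also require consistency in the sense of \cite[Section 9i]{Sei}: when punctures collide, the data tend to those of $D_w$ on the main disk and to those of $\F$ on the other components.

Such data are constructed by induction on $i+k_1+\cdots+k_p$. Over $\Delta_i\times\mathcal R_{k_1,\dots,k_p}$ they are prescribed at the boundary, and they extend because the space of choices is contractible. Equation \eqref{D} then defines them over the translates of $\Delta_i$, which are disjoint. In particular, \eqref{D} does not restrict the variations of $K$ over any one cell, so F1) applies.

Given a cell $e'$, a word $x$ as in \eqref{word} and a critical point $y$, count the rigid triples $(w,S,u)$ in which $w\in e'$, the map $u:S\to X$ solves \eqref{floer} for $D_{w,S}$ with boundary conditions and asymptotics given by $x$, and $u(0)\in W^s(y)$. This count is the coefficient of $y$ in $\oc(e'\otimes x)$. The ends of the one-dimensional spaces come from the differentials of $E$, $C$ and $M$. Rotating the disk shows that $\oc(\tau e'\otimes x)=\oc(e'\otimes\tau x)$. We obtain a chain map
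\begin{equation}
\oc:E\otimes_GC\to M.
\end{equation}

\begin{mydef}
The \emph{equivariant open-closed map} is $OC^{\Zp}=\oc^\sharp$.
\end{mydef}

By \eqref{sid} and \eqref{c}, this is \cite[Definition 4.3]{Che1}. As usual, interpolating between two choices of data changes $\oc$ and $\Sigma_b$ by chain homotopies. By P1), it suffices to prove Theorem \ref{main} for one choice of $D$ and $\nu$.

\subsection{The closed-open map}
A \emph{marked strip} is the strip $Z=\{0\leq\operatorname{Im}z\leq1\}$ with an output at $-\infty$, a distinguished input at $+\infty$, any number of further boundary inputs, and the interior marked point $i/2$. Given regular consistent data on marked strips, count the rigid solutions with input $b$ at $i/2$. This defines a closed endomorphism ${}_2CO(b)$ of $\F_\Delta$.

\begin{lemma}[{\cite[Proposition 5.6]{Gan}}]\label{co}
For any such data, ${}_2CO(b)$ represents $\Psi(CO(b))$.
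\end{lemma}

This statement involves no group action, and Ganatra's proof carries over to the monotone case by F1)--F3). One moves the marked point vertically to the side of $Z$ on which $\Psi$ inserts its cochain. There it splits off on a disk that computes $CO(b)$, and the remaining ends of this family give a coboundary.

We choose the data in a particular way. The map $J\mapsto(J+J_0)^{-1}(J-J_0)$ identifies the compatible complex structures on each tangent space with a convex set, and we use it to form convex combinations. A \emph{patch} on a surface is a pair $P=(\kappa,\rho)$, where $\kappa$ is a Hamiltonian-valued one-form and $\rho$ is a smooth function to $[0,1]$, both compactly supported in the interior. Patches form a convex set. A patch modifies Floer data by
\begin{equation}
(K,J)+P:=\big(K+\kappa,\ (1-\rho)J+\rho J_0\big),
\end{equation}
with the strip-like ends shortened so as to miss its support.

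Fix a patch $P_Z=(\kappa_Z,\rho_Z)$ on $Z$ with $\rho_Z=1$ near $i/2$. Give each marked strip the data that $\F$ assigns to it when the marked point is ignored; if there are no further inputs, these are the translation-invariant data of the Floer differential. Then add $P_Z$. The resulting data are consistent because those of $\F$ are. There are countably many labelings, so by F1) one generic $\kappa_Z$ makes all the moduli spaces regular. Let $\beta={}_2CO(b)$ for these data. By Lemma \ref{co},
\begin{equation}\label{cap}
CO(b)\cap^{\Zp}-\;=\;(\Pi_\beta)_* .
\end{equation}

\subsection{Compatibility with quantum Steenrod operations}
As in section 2.1, put $\tilde C=E\otimes C$ and regard $\oc$ as an equivariant chain map $\toc:\tilde C\to M$. Let $\tilde\Pi=1\otimes\Pi_\beta$. This is an equivariant endomorphism of $\tilde C$, and $\pi\circ\tilde\Pi=\Pi_\beta\circ\pi$.

\begin{thm}\label{geo}
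For generic $D$, the two chain maps
\begin{equation}
\Sigma_b\circ(1\otimes\toc),\quad \epsilon\otimes(\toc\circ\tilde\Pi)\ :\ E\otimes_G\tilde C\longrightarrow M
\end{equation}
are homotopic.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} given Theorem \ref{geo}]
By P1)--P3), Theorem \ref{geo} gives $Q\Sigma_b\circ\toc_*=\toc_*\circ\tilde\Pi_*$. By Lemma \ref{strict}, $\toc_*=OC^{\Zp}\circ\pi_*$. Therefore
\[
Q\Sigma_b\circ OC^{\Zp}\circ\pi_*=OC^{\Zp}\circ\pi_*\circ\tilde\Pi_*=OC^{\Zp}\circ(\Pi_\beta)_*\circ\pi_* .
\]
Cancel the isomorphism $\pi_*$ and use \eqref{cap}.
\end{proof}

\subsubsection*{The moduli space}
We put $p$ marked points at $r\zeta,\dots,r\zeta^p$, where $0<r<1$, and use two kinds of coordinates near them:
\begin{equation}
\alpha_r(z)=\frac zr,\qquad \psi_{j,r}(z)=\frac1\pi\log\frac{\zeta^j+z}{\zeta^j-z}-\frac1\pi\log\frac{1+r}{1-r}+\frac i2 .
\end{equation}
The map $\alpha_r$ takes the marked points to the roots of unity in $\mathbb CP^1$. The map $\psi_{j,r}$ identifies the disk with $Z$, and takes $-\zeta^j$, $r\zeta^j$, $\zeta^j$ to $-\infty$, $i/2$, $+\infty$.

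As $r\to1$, the support of $\psi_{j,r}^*P_Z$ shrinks to $\zeta^j$. Choose $0<r_1<r_2<1$ such that these $p$ supports are disjoint for $r\geq r_1$. Choose a cutoff function $\chi$ with $\chi(r)=1$ for $r\leq r_1$ and $\chi(r)=0$ for $r\geq r_2$. Choose a radial cutoff function $\rho_0$ that equals $1$ near $\{|z|\leq1\}$ and is supported in $\{|z|<1/r_2\}$. For $0<r<1$ and $v\in S^\infty$, define a patch on the disk by
\begin{equation}\label{patch}
P_{r,v}=\chi(r)\,\alpha_r^*(\nu_v,\rho_0)+(1-\chi(r))\sum_{j=1}^p\psi_{j,r}^*P_Z .
\end{equation}
The data $D_{w,S}+P_{r,v}$ have $J=J_0$ at $0$ and at each $r\zeta^j$. Moreover,
\begin{equation}\label{key}
P_{r,\tau v}=\sigma^*P_{r,v},\qquad\text{and}\qquad P_{r,v}\text{ does not depend on $v$ when }r\geq r_2 .
\end{equation}

Fix two cells $e,e'$, a word $x$, and critical points $y_1,\dots,y_p,y$. Let $\N$ be the space of tuples $(r,v,w,S,u)$ with
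\[
r\in(-\infty,1),\qquad v\in e,\qquad w\in e',\qquad S\in\mathcal R_{k_1,\dots,k_p},
\]
and with $u$ as follows. The boundary conditions and asymptotics on $S$ are always given by $x$.
\begin{itemize}
\item If $r>0$, then $u:S\to X$ solves \eqref{floer} for $D_{w,S}+P_{r,v}$, and
\[
u(r\zeta^j)\in W^u(y_j),\qquad u(0)\in W^s(y).
\]
\item If $r\leq0$, then $u=(u_1,u_2)$, where $u_1:S\to X$ solves \eqref{floer} for $D_{w,S}$, the sphere $u_2:\mathbb CP^1\to X$ solves it for $(\nu_v,J_0)$, and
\[
u_2(\infty)=\Phi_{-r}(u_1(0)),\qquad u_2(\zeta^j)\in W^u(y_j),\qquad u_2(0)\in W^s(y).
\]
\end{itemize}

\subsubsection*{Proof of Theorem \ref{geo}}
\emph{Regularity.} We have already fixed $\nu$ and $P_Z$, and we choose $D$ last. The one-form in $D_{w,S}$ can be varied freely over $e'$, and it enters the equation additively. So F1) makes the part $r>0$ of $\N$ regular. For $r\leq0$, the spheres are regular by the choice of $\nu$, and F1), applied to evaluation at the center of the disk, makes the matching condition transverse, both for $r<0$ and at $r=0$. The same applies with chains of spheres attached. These are countably many generic conditions at each stage of the induction in section 4.1, and we impose all of them.

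In the coordinates $\alpha_r$ as $r\to0$, and $\psi_{j,r}$ as $r\to1$, the patch is independent of $r$ and the one-form in $D_{w,S}$ stays bounded on its support. The curvature integrals are thus bounded uniformly in $r$, and F2) applies. We now consider only components with $\dim\N\leq1$, so no bubbles occur.

As $r\to0^+$, the support of the patch shrinks to the center, and in the coordinate $\alpha_r$ the data converge to $(\nu_v,J_0)$. The limits are therefore the nodal configurations with $r=0$. These form a regular space of dimension $\dim\N-1$, which leaves no room for further degeneration. If $\dim\N=1$, each of them bounds one arc with $r>0$, by F3), and one arc with $r<0$. Hence $\N$ is a manifold across $r=0$.

\emph{The ends.} A sequence that leaves every compact subset of $\N$ has a subsequence of one of three kinds.
\begin{enumerate}[label=\arabic*)]
\item \emph{The parameter $r$ converges in $(-\infty,1)$.} In codimension one, exactly one of the following happens: $v$ or $w$ reaches a facet of its cell, a disk or strip of $\F$ splits off, or the gradient trajectory at the output or at an input $y_j$ breaks. These ends give the differentials of the two copies of $E$, of $C$ and of $M$. The contributions of breaking at $y_j$ cancel once $b$ is inserted, because $db=0$.

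\item \emph{$r\to-\infty$.} The gradient segment breaks at a critical point $y'$. The limit is a disk $(w,S,u_1)$ with output $y'$ and a sphere $(v,u_2)$ satisfying \eqref{sphere}. Since $v$ and $w$ are independent, these limits form the \emph{product} of the two moduli spaces. It has dimension $\dim\N-1$, so both factors are rigid. Their count is the coefficient of $y$ in
\[
\Sigma_b\big(e\otimes\toc(e'\otimes x)\big).
\]

\item \emph{$r\to1$.} In the coordinate $z$ the patch disappears, and the limit is a disk of the kind counted by $\oc$. In the coordinate $\psi_{j,r}$ the patch is $P_Z$ and, by consistency, $D_{w,S}$ tends to the data of $\F$. So the limit there is a marked strip of the kind counted by $\beta$. Suppose that the limit has $m$ further components, each a disk or nonconstant strip of $\F$. By \eqref{key}, none of the limiting equations involves $v$. If we forget $v$, the limit lies in a product of regular moduli spaces of total dimension at most
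\begin{equation}\label{dim}
\dim\N-1-\dim e-m .
\end{equation}
Here we lose one dimension for $r$, $\dim e$ for $v$, and one for each further component. The dimension is smaller still if $w$ leaves $e'$ or a gradient trajectory breaks. Such ends therefore exist only if $\dim\N=1$, $\dim e=0$ and $m=0$. They consist of a rigid disk with a rigid marked strip at each distinguished input.

Conversely, given a disk and $p$ marked strips, transfer the further punctures of the $j$-th strip to the disk by $\psi_{j,r}^{-1}$. For $r$ near $1$ this is a collar of the degeneration, with the single gluing parameter $r$. By F3), each rigid configuration is the limit of exactly one end when $\dim e=0$. For any cell $e$, the count is thus the coefficient of $y$ in
\[
\epsilon(e)\,\toc\big(\tilde\Pi(e'\otimes x)\big).
\]
\end{enumerate}

\emph{The homotopy.} If $\dim\N=0$, all the limits above have negative expected dimension, so $\N$ is finite. Counting its points, with $b$ inserted for $y_1,\dots,y_p$, defines a map $h:E\otimes\tilde C\to M$.

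We orient $\N$ by the conventions of section 3.1, with $\partial_r$ first. Determinant lines are compared by linear gluing, which is associative. The determinant line of the sphere and the matching condition at the node carry complex orientations, so the orientation continues across $r=0$. The maps $\psi_{j,r}$ preserve the boundary orientation, and hence the orientation of the coordinate of each puncture. The ends 2) and 3) therefore carry the Koszul signs of the displayed compositions, with opposite overall signs because $\partial_r$ points inward at one and outward at the other. The signed count of the ends of a one-manifold is zero. After fixing the overall sign of $h$, we obtain
\begin{equation}\label{htpy}
d\circ h-(-1)^{|h|}h\circ d=\epsilon\otimes(\toc\circ\tilde\Pi)-\Sigma_b\circ(1\otimes\toc).
\end{equation}

Finally, by \eqref{nu}, \eqref{D} and \eqref{key}, the rotation
\[
(r,\tau v,\tau w,S,u)\longmapsto(r,v,w,\sigma S,u\circ\sigma^{-1})
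\]
identifies the space for $(\tau e,\tau e',x)$ with the space for $(e,e',\tau x)$, and permutes the inputs $y_j$ cyclically. Since $b^{\otimes p}$ is cyclically invariant, $h(\tau e\otimes\tau e'\otimes x)=h(e\otimes e'\otimes\tau x)$. So $h$ descends to $(E\otimes E)\otimes_GC=E\otimes_G\tilde C$, and by \eqref{htpy} it is the required homotopy. \qed

\end{document}
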